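# Large deviation principles for exchangeable random partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf M_n=(M_{l,n})_{l\ge1}$ count the blocks of each frequency in a sample of size $n$ from an arbitrary exchangeable random partition. We prove that $n^{-1}\mathbf M_n$ satisfies a large deviation principle if and only if the rescaled paintbox does. Each rate function determines the other, and we describe all rate functions that occur. For normalized random measures, the principle holds exactly when the Laplace exponent is regularly varying. The rate function is then that of the Ewens-Pitman model, a relative entropy from which the known principles for single counts follow by contraction. We also determine when an initial sample of size $n$ changes the large deviations of an additional sample of size $m$. The threshold is $n\asymp m/\log m$ for general priors and $n\asymp m$ for the Ewens-Pitman model, which settles a conjecture of Favaro and Feng. As an application we obtain the exponential decay rate of posterior tails of discovery probabilities.

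## 1. Introduction

We study large deviations for exchangeable random partitions of the positive integers. Let $\nabla$ be the set of sequences $p_1\ge p_2\ge\dots\ge0$ with $p_0:=1-\sum_{i\ge1}p_i\ge0$. An element $p\in\nabla$ is called a paintbox, the $p_i$ are its atoms and $p_0$ is its dust. Under $\mathbb P_p$ the observations are independent. Each belongs to species $i\geq1$ with probability $p_i$, and to a species of its own with probability $p_0$. Grouping the first $n$ observations by species gives a partition $\Pi_n$ of $\{1,\dots,n\}$. Kingman [15] proved that every exchangeable random partition arises in this way from a random paintbox $\tilde p$.

Let $K_n$ be the number of blocks of $\Pi_n$, and $M_{l,n}$ the number of blocks with frequency $l$. We call $\mathbf M_n=(M_{l,n})_{l\ge1}$ the spectrum. Given the spectrum, $\Pi_n$ is uniformly distributed.

The best known example is the Ewens-Pitman model (Pitman [18, 20]). Write $(a)_{(r)}=a(a+1)\cdots(a+r-1)$. For $\alpha\in(0,1)$, $\theta>-\alpha$, and $\mathbf c=(c_l)$ with $\sum lc_l=n$ and $\sum c_l=k$,

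$$
\mathbb P_{\alpha,\theta}[\mathbf M_n=\mathbf c]=\frac{n!\,(\theta/\alpha+1)_{(k-1)}}{\alpha\,(\theta+1)_{(n-1)}}\prod_{l\ge1}\frac{q_l^{c_l}}{c_l!},\qquad q_l=\frac{\alpha(1-\alpha)_{(l-1)}}{l!}. \tag{1}
$$

The $q_l$ form a probability distribution with generating function $G(z)=1-(1-z)^\alpha$ and $q_l\asymp l^{-1-\alpha}$.

Under (1), Feng and Hoppe [12] established a large deviation principle (LDP) for $n^{-1}K_n$, with a rate function $I^\alpha$. Favaro and Feng [9] did the same for $n^{-1}M_{l,n}$, with a rate function $I_l^\alpha$. They also showed in [8, 9] that conditioning on a fixed initial sample leaves these principles unchanged. Later work gave moderate deviations [10], concentration inequalities [1], precise deviations [17] and hierarchical versions [11]. All of it concerns the Ewens-Pitman model or models built from it.

Two questions were left in [9]. The first is how the principles for $K_n$ and $M_{l,n}$ are related; joint deviations are listed again as a direction for research in Bercu and Favaro [1]. The second is the conjecture that the initial sample does matter when its size grows. Behind both lies a more basic question: which exchangeable partitions obey an LDP, and what determines the rate function?

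In this paper we answer these questions. Theorem 1 concerns an arbitrary exchangeable partition. It states that $n^{-1}\mathbf M_n$ satisfies an LDP if and only if the random probability measure

$$
\sigma_n(\tilde p),\qquad\text{where}\quad \sigma_n(p)=p_0\delta_0+\sum_{i\ge1}p_i\,\delta_{np_i}, \tag{2}
$$

does. It also puts the possible rate functions in explicit bijection with the lower semicontinuous functionals that obey one scaling identity. This is a counterpart of Kingman's representation on the exponential scale.

Theorem 2 concerns the normalized random measures of Bayesian nonparametrics [14, 19, 21]. In this class an LDP holds if and only if $\mathbb P[K_n=n]^{1/n}$ converges, and the limit $\alpha$ determines the rate function. When $\alpha\in(0,1)$, every partition of $\{1,\dots,n\}$ has the same probability as under (1), up to a uniform factor $e^{o(n)}$. Theorems 3 and 4 give the sharp thresholds for the influence of an initial sample, and the conditional rate functions.

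Some ingredients are classical. The measure (2) is a size-biased form of the structural distribution of Khmaladze [13]. For equally likely species, Lemma 1 is covered by the occupancy results of Boucheron et al. [4] and Dupuis et al. [7]. The passage from fixed to random paintboxes is the mixture argument of Dinwoodie and Zabell [6] and Biggins [2], and the relevance of [6] was anticipated in [9]. Proposition 1 is an elementary use of (1), close to results for pinned renewal processes (Zamparo [22]). To our knowledge, the converse and the classification in Theorem 1 are new, as are Theorems 2, 3 and 4.

Section 2 treats general exchangeable partitions, and Section 3 normalized random measures. Conditional principles are in Section 4. Section 5 applies them to discovery probabilities.

## 2. Large deviations for $\mathbf M_n$

Throughout, an LDP has speed $n$ (speed $m$ when we condition on an initial sample) and a lower semicontinuous rate function. We use the contraction principle, exponential equivalence, and the Gärtner-Ellis and Dawson-Gärtner theorems as stated in Dembo and Zeitouni [5].

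For $x\in[0,\infty)^{\mathbb N}$ put $|x|=\sum_l x_l$ and $\|x\|=\sum_l lx_l$. The vector $n^{-1}\mathbf M_n$ lies in $\mathcal S=\{x:\|x\|\le1\}$, which is compact in the product topology. On $\mathcal S$ the map $x\mapsto|x|$ is continuous and $x\mapsto\|x\|$ is lower semicontinuous.

Let $\mathcal V$ be the compact space of probability measures on $[0,\infty]$, with the weak topology and the compatible metric

$$
d(\nu,\nu')=\sum_{r\ge1}2^{-r}\Big|\int e^{-r\lambda}(\nu-\nu')(d\lambda)\Big|.
$$

For $b>0$ let $T_b\nu$ be the image of $\nu$ under $\lambda\mapsto b\lambda$.

Write $\mathrm{Po}_l(\lambda)=e^{-\lambda}\lambda^l/l!$. For $s\in\mathbb R$ and a finitely supported real sequence $t=(t_l)_{l\ge1}$, set

$$
\phi_{s,t}(\lambda)=e^s-1+\frac1\lambda\log\Big(1+\sum_{l\ge1}(e^{t_l}-1)\mathrm{Po}_l(\lambda e^s)\Big).
$$

This function extends continuously to $[0,\infty]$, with $\phi_{s,t}(0)=e^{s+t_1}-1$ and $\phi_{s,t}(\infty)=e^s-1$. Define

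$$
H(x\,|\,\nu)=\sup_{s,t}\Big\{s+\langle t,x\rangle-\int\phi_{s,t}\,d\nu\Big\},\qquad \bar x_l(\nu)=\int \frac{e^{-\lambda}\lambda^{l-1}}{l!}\,\nu(d\lambda). \tag{3}
$$

The first lemma is a Sanov theorem for deterministic paintboxes.

**Lemma 1.** *Suppose that $\sigma_n(p^{(n)})\to\nu$ along some subsequence. Along it, the laws of $n^{-1}\mathbf M_n$ under $\mathbb P_{p^{(n)}}$ satisfy the LDP with rate function $H(\cdot\,|\,\nu)$. The function $H$ is lower semicontinuous on $\mathcal S\times\mathcal V$. It vanishes if and only if $x=\bar x(\nu)$, and $H(x\,|\,\delta_\infty)=\infty$ for $x\ne0$.*

*Proof.* Let $N$ be an independent Poisson variable with mean $n$. In a sample of size $N$ the species counts are independent Poisson variables with means $np_i$, and the dust contributes a Poisson number of singletons with mean $np_0$. Hence

$$
\frac1n\log\mathbb E_p\big[e^{sN+\langle t,\mathbf M_N\rangle}\big]=\int\phi_{s,t}\,d\sigma_n(p).
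$$

Along the given sequence this converges to $\int\phi_{s,t}\,d\nu$.

Fix $L$ and take $t$ supported on $\{1,\dots,L\}$. The argument of the logarithm in $\phi_{s,t}$ is at least $e^{-\max|t_l|}$. Also $\mathrm{Po}_l(u)\le u$ and $|u\,\mathrm{Po}_l'(u)|\le u$ for $l\ge1$. So the derivatives of $\phi_{s,t}(\lambda)$ in $(s,t)$ are bounded uniformly in $\lambda$, locally in $(s,t)$. The limit is therefore finite and differentiable everywhere. By the Gärtner-Ellis theorem, $n^{-1}(N,\mathbf M_N^L)$ satisfies an LDP whose rate function is the Legendre transform $H_L(u,x)$ of this limit. Here the superscript $L$ denotes the first $L$ coordinates.

We now return to sample size $n$. For closed $F$,

$$
\mathbb P[n^{-1}\mathbf M^L_n\in F]=\mathbb P[n^{-1}(N,\mathbf M^L_N)\in\{1\}\times F]\,/\,\mathbb P[N=n],
$$

and $\mathbb P[N=n]\asymp n^{-1/2}$. One more observation changes each count by at most one. Thus, in the maximum norm,

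$$
\mathbb P\big[|n^{-1}\mathbf M^L_n-x|_\infty<2\varepsilon\big]\ge\mathbb P\big[|N/n-1|<\varepsilon,\ |n^{-1}\mathbf M^L_N-x|_\infty<\varepsilon\big].
$$

These two relations give the LDP for $n^{-1}\mathbf M_n^L$ with rate function $H_L(1,\cdot)$. The Dawson-Gärtner theorem gives it for $n^{-1}\mathbf M_n$, with rate function (3).

As a supremum of continuous functions, $H$ is lower semicontinuous. It vanishes exactly when $(1,x)$ is the gradient of $\int\phi_{s,t}\,d\nu$ at the origin, and this gradient is $(1,\bar x(\nu))$. Finally, $\phi_{s,t}(\infty)$ does not depend on $t$, which gives the last assertion. ∎

The next lemma shows that any measure can be imitated by a single paintbox at all large sample sizes.

**Lemma 2.** *There is a map $\eta\mapsto p(\eta)$ from $\mathcal V$ to $\nabla$ such that $\sup_\eta d\big(\sigma_n(p(\eta)),T_n\eta\big)\to0$.*

*Proof.* Let $a_k=k^{-2}$. Give $p(\eta)$ dust $\eta(\{0\})$ and, for each $k\ge1$, $\lfloor\eta((a_{k+1},a_k])/a_k\rfloor$ atoms of size $a_k$. Put the remaining mass $w$ in one further atom. For each $r\ge1$, the integrals of $e^{-r\lambda}$ against $\sigma_n(p(\eta))$ and $T_n\eta$ differ by at most

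$$
we^{-nw}+e^{-n}+\sum_ka_ke^{-na_k}+\sup_k\big(e^{-rna_{k+1}}-e^{-rna_k}\big).
$$

The four terms account for the extra atom, the mass of $\eta$ above $1$, the integer parts, and the rounding to the grid. The first is at most $1/n$, and the third tends to zero by dominated convergence. In the last term, the $k$-th entry is at most $a_k/a_{k+1}-1$ and also at most $e^{-na_{k+1}}$. So the supremum tends to zero, uniformly in $r$. ∎

Call $J:\mathcal V\to[0,\infty]$ *admissible* if it is lower semicontinuous, not identically infinite, and

$$
J(T_b\nu)=J(\nu)/b\qquad\text{for all }b>0,\ \nu\in\mathcal V. \tag{4}
$$

For an integer $b\ge1$ define the continuous map $R_b:\mathcal S\to\mathcal V$ by

$$
R_bx=\sum_llx_l\,\delta_{l/b}+(1-\|x\|)\delta_\infty .
$$

The main result follows. The first two parts of its proof give the two implications in (i), and the last two parts give (ii).

**Theorem 1.** *(i) For any exchangeable random partition, $n^{-1}\mathbf M_n$ satisfies an LDP on $\mathcal S$ if and only if $\sigma_n(\tilde p)$ satisfies an LDP on $\mathcal V$. The respective rate functions $I$ and $J$ are related by*

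$$
I(x)=\min_{\nu\in\mathcal V}\{J(\nu)+H(x\,|\,\nu)\}, \tag{5}
$$

$$
J(\nu)=\sup_{\delta>0}\ \liminf_{b\to\infty}\ b\,\inf\{I(x):d(R_bx,\nu)<\delta\}. \tag{6}
$$

*(ii) A function $J$ occurs in (i) for some exchangeable partition if and only if it is admissible.*

*Hence (5) is a bijection from the admissible functions onto the rate functions of spectra of exchangeable partitions, with inverse (6).*

*Proof.* Write $\sigma_n=\sigma_n(\tilde p)$.

*First part.* Suppose that $\sigma_n$ satisfies the LDP with rate function $J$. In this part the law of $\tilde p$ may depend on $n$. By compactness and Lemma 1, the minimum in (5) is attained and defines a lower semicontinuous function $I$.

Let $O$ be open, $x\in O$, and $a>H(x\,|\,\nu)$. Then $\nu$ has an open neighbourhood $U$ such that, for large $n$,

$$
\mathbb P_p[n^{-1}\mathbf M_n\in O]\ge e^{-na}\quad\text{whenever }\sigma_n(p)\in U.
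$$

Otherwise we could extract a sequence of paintboxes contradicting Lemma 1. Integrating over $\{\sigma_n\in U\}$ gives $\liminf n^{-1}\log\mathbb P[n^{-1}\mathbf M_n\in O]\ge-J(\nu)-a$. This proves the lower bound.

Let $F$ be closed and $a<\inf_FI$. For each $\nu$ write $a=a_1+a_2$ with $a_1<J(\nu)$ and $a_2<\inf_FH(\cdot\,|\,\nu)$. By the same extraction argument and lower semicontinuity of $J$, there is an open neighbourhood $U$ of $\nu$ such that, for large $n$,

$$
\mathbb P[\sigma_n\in U]\le e^{-na_1},\qquad \mathbb P_p[n^{-1}\mathbf M_n\in F]\le e^{-na_2}\quad\text{whenever }\sigma_n(p)\in U.
$$

Finitely many such $U$ cover $\mathcal V$, which proves the upper bound.

*Second part.* Suppose that $n^{-1}\mathbf M_n$ satisfies the LDP with rate function $I$. We recover the paintbox at scale $n$ from a sample of size $bn$. Put

$$
Y_{n,b}=R_b\big((bn)^{-1}\mathbf M_{bn}\big).
$$

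By contraction, $Y_{n,b}$ satisfies the LDP with speed $n$ and rate function $I_b(\nu)=b\inf\{I(x):R_bx=\nu\}$.

Fix $p\in\nabla$ and $r\ge1$, and let

$$
F_r=\int e^{-r\lambda}\,Y_{n,b}(d\lambda)=\frac1{bn}\sum_lM_{l,bn}\,le^{-rl/b}.
$$

The function $v\mapsto ve^{-rv/b}$ is $1$-Lipschitz on $[0,\infty)$. So changing one observation changes $F_r$ by at most $2/(bn)$, and the bounded differences inequality [16] gives

$$
\mathbb P_p\big[|F_r-\mathbb E_pF_r|>\varepsilon\big]\le2e^{-bn\varepsilon^2/2}. \tag{7}
$$

By symmetry $\mathbb E_pF_r=\mathbb E_p[e^{-rB/b}]$, where $B$ is the frequency of the block of the first observation. Let $\lambda/n$ be the size of the atom containing that observation, with $\lambda=0$ for dust. Then $\lambda$ has law $\sigma_n(p)$, and given $\lambda$ the variable $B-1$ is binomial with parameters $(bn-1,\lambda/n)$. Hence $\mathbb E[\,|B/b-\lambda|\mid\lambda]\le1/b+\sqrt{\lambda/b}$. Since $B\ge1$,

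$$
\mathbb E\big[\,|\sqrt{B/b}-\sqrt\lambda|\ \big|\ \lambda\big]\le\frac{1/b+\sqrt{\lambda/b}}{\max(b^{-1/2},\sqrt\lambda)}\le\frac2{\sqrt b}.
$$

The function $v\mapsto e^{-rv^2}$ is $\sqrt r$-Lipschitz, so

$$
\Big|\mathbb E_pF_r-\int e^{-r\lambda}\,\sigma_n(p)(d\lambda)\Big|\le2\sqrt{r/b}. \tag{8}
$$

Both (7) and (8) are uniform in $p$ and $n$. Truncating the series that defines $d$, we obtain for every $\varepsilon>0$

$$
\lim_{b\to\infty}\limsup_{n\to\infty}\frac1n\log\mathbb P\big[d(Y_{n,b},\sigma_n)>\varepsilon\big]=-\infty .
$$

Under this condition, Theorem 4.2.16(a) of [5] states that $\sigma_n$ satisfies a weak LDP with rate function $\sup_\delta\liminf_b\inf_{d(\nu',\nu)<\delta}I_b(\nu')$. This function is (6), and the LDP is full because $\mathcal V$ is compact. Uniqueness of rate functions now shows that (5) and (6) both hold whenever either LDP does.

*Third part.* Let $J$ be the rate function of $\sigma_n$ and let $b>0$. We have $\sigma_{\lfloor bn\rfloor}=T_{\lfloor bn\rfloor/n}\sigma_n$, and $(b,\nu)\mapsto T_b\nu$ is jointly continuous. Hence $d(\sigma_{\lfloor bn\rfloor},T_b\sigma_n)\to0$ uniformly in the paintbox. At speed $n$, the first sequence has rate function $bJ$ and the second has rate function $J\circ T_{1/b}$. These must agree, which is (4). So $J$ is admissible.

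*Fourth part.* Let $J$ be admissible. Choose $\nu_1,\nu_2,\dots$ such that the points $(\nu_j,J(\nu_j))$ are dense in the graph of $J$ over $\{J<\infty\}$. For integers $j,N\ge1$, let $\tilde p$ equal $p^{j,N}:=p(T_{1/N}\nu_j)$ with probability proportional to

$$
2^{-j}N^{-2}e^{-NJ(\nu_j)}.
$$

By Lemma 2, $d(\sigma_n(p^{j,N}),T_{n/N}\nu_j)\to0$ uniformly in $j$ and $N$.

If $O$ is open and $\nu_j\in O$, the term $N=n$ gives $\liminf n^{-1}\log\mathbb P[\sigma_n\in O]\ge-J(\nu_j)$. By the choice of the $\nu_j$, this is the lower bound.

Let $F$ be closed and let $F^\delta$ be its closed $\delta$-neighbourhood. For large $n$, $\sigma_n(p^{j,N})\in F$ implies $T_{n/N}\nu_j\in F^\delta$. By (4), in that case

$$
NJ(\nu_j)=nJ(T_{n/N}\nu_j)\ge n\inf_{F^\delta}J .
$$

Summing over $j$ and $N$ gives $\mathbb P[\sigma_n\in F]\le C\exp(-n\inf_{F^\delta}J)$. As $\delta\downarrow0$ we have $\inf_{F^\delta}J\to\inf_FJ$, by compactness and lower semicontinuity. This proves the upper bound and completes the proof. ∎

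Formula (5) splits the cost of an atypical spectrum in two. The term $J$ pays for an atypical population and depends on the prior. The term $H$ pays for an atypical sample and is the same for every model. Since $J\equiv0$ is admissible, $\min_\nu H(\cdot\,|\,\nu)$ is the smallest rate function that an exchangeable partition can have.

## 3. Large deviations for normalized random measures

For $\alpha\in[0,1]$ let $q_l$ be as in (1), and define on $\mathcal S$

$$
\mathcal I_\alpha(x)=\sum_{l\ge1}x_l\log\frac{x_l}{|x|\,q_l}, \tag{9}
$$

where terms with $x_l=0$ vanish. Thus $\mathcal I_0$ is infinite away from the origin. The function $\mathcal I_1$ is zero on the segment $\{(w,0,0,\dots):0\le w\le1\}$ and infinite elsewhere. We begin with the Ewens-Pitman model.

**Proposition 1.** *Let $\alpha\in(0,1)$ and $\theta>-\alpha$. Under $\mathbb P_{\alpha,\theta}$, $n^{-1}\mathbf M_n$ satisfies the LDP with rate function $\mathcal I_\alpha$, which is continuous and vanishes only at $0$. In particular,*

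$$
I^\alpha(v)=\min\{\mathcal I_\alpha(x):|x|=v\},\qquad I_l^\alpha(v)=\min\{\mathcal I_\alpha(x):x_l=v\},
$$

*and $n^{-1}(K_n,M_{l,n})$ satisfies the LDP with rate function $(u,v)\mapsto\min\{\mathcal I_\alpha(x):|x|=u,\ x_l=v\}$.*

*Proof.* We have $0\le-x_l\log x_l\le2x_l\log l+l^{-2}$ and $\log(1/q_l)=O(1+\log l)$. So the series $\sum x_l\log x_l$ and $\sum x_l\log q_l$ converge uniformly on $\mathcal S$, and $\mathcal I_\alpha$ is continuous. It vanishes only when $x=|x|q$. Since $\|q\|=\infty$, this forces $x=0$.

If $\|\mathbf c\|\le n$, at most $\sqrt{2n}$ of the $c_l$ are nonzero. Stirling's formula gives, uniformly and with $k=|\mathbf c|$,

$$
\log\Big(k!\prod_l\frac{q_l^{c_l}}{c_l!}\Big)=-n\,\mathcal I_\alpha(\mathbf c/n)+O(\sqrt n\log n). \tag{10}
$$

By (1), the left side differs from $\log\mathbb P_{\alpha,\theta}[\mathbf M_n=\mathbf c]$ by $O(\log n)$. There are $e^{O(\sqrt n)}$ spectra, which gives the upper bound. For the lower bound at $x$, take $\lfloor nx_l\rfloor$ blocks of each frequency $l$ and put the remaining observations in one more block. The other assertions follow by contraction. ∎

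Proposition 1 answers the first question of [9]. We now show that its rate function is shared by a much larger class.

Let $\rho$ be a measure on $(0,\infty)$ with infinite mass and $\int\min(1,y)\rho(dy)<\infty$. Its Laplace exponent is

$$
\psi(u)=\int(1-e^{-uy})\rho(dy).
$$

The associated normalized random measure has as atoms the points of a Poisson process with intensity $\rho$, called jumps, divided by their sum. The function $\psi$ is a concave increasing bijection of $(0,\infty)$, and $\psi(u)=o(u)$ at infinity. Put

$$
\mu_l(u)=\int\mathrm{Po}_l(uy)\rho(dy),\qquad Q_l(u)=\mu_l(u)/\psi(u).
$$

Then $\sum_{l\ge1}Q_l=1$ and $Q_1(u)=u\psi'(u)/\psi(u)$. The partition probabilities of [14, 19], multiplied by the number of partitions with spectrum $\mathbf c$, give

$$
\mathbb P[\mathbf M_n=\mathbf c]=n\int_0^\infty e^{-\psi(u)}\prod_l\frac{\mu_l(u)^{c_l}}{c_l!}\,\frac{du}u
=\frac{n\,\Gamma(k)}{\prod_lc_l!}\,\mathbb E\Big[\frac{\prod_lQ_l(U_k)^{c_l}}{Q_1(U_k)}\Big]. \tag{11}
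$$

Here $k=|\mathbf c|$, $U_k=\psi^{-1}(\Gamma_k)$, and $\Gamma_k$ is a gamma variable with shape $k$ and unit scale. The second equality is the substitution $v=\psi(u)$.

**Theorem 2.** *For a normalized random measure the following are equivalent:*

*(a) $n^{-1}\mathbf M_n$ satisfies an LDP;*

*(b) $n^{-1}K_n$ satisfies an LDP;*

*(c) $\mathbb P[K_n=n]^{1/n}$ converges;*

*(d) $\psi$ is regularly varying at infinity.*

*In this case the limit in (c) is the index $\alpha\in[0,1]$ of $\psi$, and the rate function in (a) is $\mathcal I_\alpha$. If $\alpha\in(0,1)$, then for every $\theta>-\alpha$*

$$
\max_\pi\Big|\log\frac{\mathbb P[\Pi_n=\pi]}{\mathbb P_{\alpha,\theta}[\Pi_n=\pi]}\Big|=o(n), \tag{12}
$$

*where the maximum is over all partitions of $\{1,\dots,n\}$.*

*Proof.* Write $B_n=\mathbb P[K_n=n]$. Contraction shows that (a) implies (b).

*First part: (b) implies (c).* If $K_n\ge k$, then some $k$ observations belong to distinct species. By exchangeability,

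$$
\mathbb P[K_n\ge k]\le\binom nkB_k. \tag{13}
$$

Let $I_K$ be the rate function in (b). The upper bound gives $\limsup n^{-1}\log B_n\le-I_K(1)$. Now apply the lower bound to $\{K_n>(1-\varepsilon)n\}$ and use (13) with $k=\lceil(1-\varepsilon)n\rceil$, which runs through all large integers. With $h$ the binary entropy and $\varepsilon<1/2$,

$$
\liminf_k k^{-1}\log B_k\ge-\frac{I_K(1)+h(\varepsilon)}{1-\varepsilon}.
$$

Letting $\varepsilon\downarrow0$ gives (c).

*Second part: (c) implies (d).* Let $\alpha$ be the limit in (c), and put $a(v)=Q_1(\psi^{-1}(v))\in(0,1)$. By (11),

$$
B_n=\mathbb E[a(\Gamma_n)^{n-1}]. \tag{14}
$$

Since $\psi''\le0$ we have $uQ_1'(u)\le Q_1(u)$, while $d\log\psi/d\log u=Q_1$. Hence

$$
a(v')\le a(v)+\log(v'/v)\qquad\text{for }v'\ge v. \tag{15}
$$

Suppose that $a(v)>\alpha+2\varepsilon$ for arbitrarily large $v$. By (15), $a>\alpha+\varepsilon$ on $[ve^{-\varepsilon},v]$. For $n=\lfloor ve^{-\varepsilon/2}\rfloor$, the variable $\Gamma_n$ lies in this interval with probability tending to one. So $B_n\ge(\alpha+\varepsilon)^{n-1}/2$ for infinitely many $n$, a contradiction. Thus $\limsup a\le\alpha$.

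Suppose next that $a(v)<\alpha-2\varepsilon$ for arbitrarily large $v$. By (15), $a<\alpha-\varepsilon$ on $[v,ve^\varepsilon]$. For large $v$ and $n=\lfloor ve^{\varepsilon/2}\rfloor$, the variable $\Gamma_n$ misses this interval with probability at most $e^{-\eta n}$, where $\eta=\eta(\varepsilon)>0$. Choose $\delta>0$ with $(\alpha+\delta)e^{-\eta}<\alpha$, and $v_0$ such that $a\le\alpha+\delta$ on $(v_0,\infty)$. Since $\mathbb P[\Gamma_n\le v_0]\le v_0^n/n!$,

$$
B_n\le(\alpha-\varepsilon)^{n-1}+(\alpha+\delta)^{n-1}e^{-\eta n}+v_0^n/n!
$$

for infinitely many $n$. This again contradicts (c). Therefore $u\psi'(u)/\psi(u)\to\alpha$, and $\psi$ is regularly varying with index $\alpha$.

*Third part: (d) implies (a) when $\alpha<1$.* Assume (d), with any index $\alpha\in[0,1]$ for the moment. For $0\le z<1$,

$$
\sum_lQ_l(u)z^l=1-\frac{\psi(u(1-z))}{\psi(u)}\longrightarrow1-(1-z)^\alpha .
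$$

So $Q_l(u)\to q_l$ for each $l$, and (14) gives $B_n^{1/n}\to\alpha$. If $\alpha=0$, then (13) shows that $\mathbb P[K_n\ge\varepsilon n]$ is superexponentially small. This is the LDP with rate function $\mathcal I_0$.

We need a bound for small $u$ in (11). For each $l$,

$$
\int_0^{u_0}\mu_l(u)\frac{du}u=\frac1l\int\mathbb P[\Gamma_l\le u_0y]\,\rho(dy)\le\psi(u_0).
$$

Apply this to one factor in (11) and bound the others by $\psi(u_0)$. The range $u\le u_0$ then contributes at most

$$
n\,\psi(u_0)^k\Big/\prod_lc_l!. \tag{16}
$$

Now let $\alpha\in(0,1)$. We prove (12), which together with Proposition 1 implies (a). By (1) it suffices to take $\theta=0$, where

$$
\mathbb P_{\alpha,0}[\mathbf M_n=\mathbf c]=\frac{n\Gamma(k)}\alpha\prod_l\frac{q_l^{c_l}}{c_l!}.
$$

Let $W$ be the ratio of (11) to this expression. It is also the ratio in (12) for every $\pi$ with spectrum $\mathbf c$.

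Fix $\varepsilon>0$, and choose $C$ with $1/q_l\le Ce^{\varepsilon l}$ for all $l$. Since $q_le^{\varepsilon l}\ge1$ for large $l$, there is $u_0$ such that, for $u>u_0$, we have $Q_1(u)\ge\alpha/2$ and $Q_l(u)\le q_le^{\varepsilon l}$ for all $l$. With (16),

$$
W\le e^{\varepsilon n}\Big(2+\sup_k\frac{(C\psi(u_0))^k}{\Gamma(k)}\Big).
$$

For the lower bound, Karamata's Tauberian theorem and the monotone density theorem [3, Section 1.7] give $\rho((y,\infty))\sim\psi(1/y)/\Gamma(1-\alpha)$ as $y\downarrow0$. Hence, for some $C_\varepsilon>0$ and all small $y$,

$$
\rho((y,(1+\varepsilon)y])\ge C_\varepsilon\psi(1/y).
$$

Consider $l\le n$ and $u$ with $\psi(u)\ge\varepsilon n$. Then $l/u\le\psi(u)/(\varepsilon u)$ is uniformly small for large $n$. On $[l,(1+\varepsilon)l]$ we have $\mathrm{Po}_l\ge e^{-\varepsilon l}/(e\sqrt l)$, and concavity gives $\psi(u/l)\ge\psi(u)/l$. Taking $y=l/u$ above, we obtain

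$$
Q_l(u)\ge C_\varepsilon e^{-1}l^{-3/2}e^{-\varepsilon l}.
$$

The right side exceeds $e^{-2\varepsilon l}$ for all $l$ beyond a constant, and for the remaining $l$ we have $Q_l(u)\to q_l$. So for large $n$, $Q_l(u)\ge q_le^{-2\varepsilon l}$ for all such $l$ and $u$. As $Q_1\le1$,

$$
W\ge\alpha e^{-2\varepsilon n}\,\mathbb P[\Gamma_k\ge\varepsilon n]\ge\alpha e^{-3\varepsilon n}.
$$

This proves (12).

*Fourth part: (d) implies (a) when $\alpha=1$.* Fix $l\ge2$ and $\delta\in(0,1)$. Choose $u_0$ beyond which $Q_1\ge1/2$ and $Q_l\le\delta$. The numbers $k!/\prod_ac_a!$ add up to $2^{n-1}$, the number of compositions of $n$. So (11) and (16) give

$$
\mathbb P[M_{l,n}\ge\varepsilon n]\le n2^n\Big(2\delta^{\varepsilon n}+\max_{k\ge\varepsilon n}\frac{\psi(u_0)^k}{k!}\Big).
$$

As $\delta$ is arbitrary, this probability is superexponentially small. Compactness of $\mathcal S$ gives the upper bound with $\mathcal I_1$.

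For the lower bound, it suffices to show that every neighbourhood of $(w,0,0,\dots)$, $0<w<1$, has probability $e^{-o(n)}$. Let $g(y)=\int_{(0,y]}s\,\rho(ds)$. Its Laplace-Stieltjes transform is $\psi'(u)\sim\psi(u)/u$, which is slowly varying. By Karamata's theorem, $g$ is slowly varying at zero and $g(1/u)\sim\psi(u)/u$. Put

$$
y_n=1/\psi^{-1}(n),\qquad y_n'=\inf\{y:g(y)\ge g(y_n)/w\}.
$$

Then $g(y_n)\sim ny_n$ and $y_n'\to0$. Slow variation gives $g(y'_n)\sim ny_n/w$ and $y_n'/y_n\to\infty$.

Let $A_n$ be the event that no jump exceeds $y_n'$. Since

$$
(1-2/e)\,\rho((1/u,\infty))\le\psi(u)-\mu_1(u)=o(\psi(u)),
$$

we have $\mathbb P[A_n]\ge\exp\{-\rho((y_n,\infty))\}=e^{-o(n)}$.

For $y\le y_n'$, the sum of the jumps not exceeding $y$ is independent of $A_n$. It has mean $g(y)$ and variance at most $yg(y)=o(g(y)^2)$. So, in probability given $A_n$, the sum of all jumps is asymptotic to $ny_n/w$. For each fixed $b>0$, the sum of the jumps not exceeding $by_n$ is asymptotic to $ny_n$. It follows that $\sigma_n(\tilde p)\to w\delta_0+(1-w)\delta_\infty$ in probability given $A_n$. By Lemma 1, $n^{-1}\mathbf M_n\to(w,0,0,\dots)$ in probability given $A_n$, which completes the proof. ∎

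For example, (12) holds for the normalized generalized gamma and normalized inverse Gaussian priors. In contrast, let $\rho=\sum_{i\ge1}2^i\delta_{4^{-i}}$. Then $\psi(u)\asymp\sqrt u$, but the tail of $\rho$ is not regularly varying, so neither is $\psi$. For this prior not even $n^{-1}K_n$ satisfies an LDP.

## 4. Conditional large deviations

We now condition on an initial partition $\Pi_n=\pi$ and draw $m$ more observations. Both $n\geq1$ and $\pi$ may depend on $m$, and $m\to\infty$. We regard $m^{-1}\mathbf M_{n+m}$ as an element of $[0,\infty)^{\mathbb N}$ and extend rate functions on $\mathcal S$ by $+\infty$.

The first result shows that the loss of memory found in [8, 9] is a general property of exchangeable partitions.

**Theorem 3.** *Suppose that $n^{-1}\mathbf M_n$ satisfies an LDP whose rate function $I$ vanishes only at $0$ and is finite at some other point. Let $n=o(m/\log m)$. Then, for any choice of the partitions $\pi$, we have $\mathbb P[\Pi_n=\pi]>0$ for large $m$, and the conditional laws of $m^{-1}\mathbf M_{n+m}$ satisfy the LDP with rate function $I$. The assumption on $n$ cannot be weakened to $n=O(m/\log m)$.*

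*Proof.* Let $J$ be given by Theorem 1. If $J(\nu)=0$, then $I(\bar x(\nu))=0$. Hence $\bar x_1(\nu)=0$, that is, $\nu=\delta_\infty$.

Now let $J(\nu)<\infty$. As $b\to\infty$, $T_b\nu$ tends to $\nu(\{0\})\delta_0+(1-\nu(\{0\}))\delta_\infty$. By (4) and lower semicontinuity, $J$ vanishes at this limit. So $\nu(\{0\})=0$ and $T_b\nu\to\delta_\infty$. Moreover, by (5) and the last assertion of Lemma 1, there is $\nu^*\ne\delta_\infty$ with $J(\nu^*)<\infty$.

The posterior law of $\tilde p$ has density $\mathbb P_p[\Pi_n=\pi]/\mathbb P[\Pi_n=\pi]$ with respect to the prior. Let $\nu\ne\delta_\infty$ have $J(\nu)<\infty$. Then $\nu$ has an open neighbourhood $U=\{\nu':\nu'((a,a'))>\eta\}$ with $0<a<a'<\infty$ and $\eta>0$. If $\sigma_m(p)\in U$, then $p$ has at least $\eta m/a'$ atoms larger than $a/m$. For large $m$ this number exceeds $n$, so

$$
\mathbb P_p[\Pi_n=\pi]\ge(a/m)^n=e^{-o(m)}. \tag{17}
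$$

Applying (17) at $T_b\nu^*$ and letting $b\to\infty$ gives $\mathbb P[\Pi_n=\pi]=e^{-o(m)}$. So the posterior density is at most $e^{o(m)}$, and the upper bound for $\sigma_m(\tilde p)$ holds under the posterior.

By (17), the lower bound holds at every $\nu\ne\delta_\infty$. It holds at $\delta_\infty$ because $T_b\nu^*\to\delta_\infty$ and $J(T_b\nu^*)\to0$. By the first part of the proof of Theorem 1, the spectrum of the $m$ additional observations satisfies the LDP with rate function $I$. This spectrum differs from $\mathbf M_{n+m}$ by at most $n=o(m)$ in each coordinate, which proves the claim.

For sharpness, let $\tilde p$ be uniform on $N$ species, with $\mathbb P[N=i]\propto e^{-i}$ for $i\ge1$. Then $\sigma_m(\tilde p)=\delta_{m/N}$, and $N/m$ satisfies the LDP on $[0,\infty]$ with rate function $\gamma\mapsto\gamma$. Thus $I(x)=\min_\gamma\{\gamma+H(x\,|\,\delta_{1/\gamma})\}$, which meets the hypotheses. Let $\pi$ consist of one block, with $n\sim\tau m/\log m$ and $\tau>0$. The posterior of $N$ is proportional to $e^{-i}i^{1-n}$, with a normalizing constant in $[e^{-1},1]$. So the rate function of $N/m$ becomes $\gamma+\tau$ for $\gamma>0$. The conditional rate function of the spectrum is then $I(x)+\tau$ for $x\ne0$. ∎

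For models satisfying (12) the threshold is higher, and the rate functions at the threshold can be computed. Suppose that the initial samples satisfy

$$
n/m\to\tau\in[0,\infty),\qquad M_{a,n}/m\to y_a\quad(a\ge1). \tag{18}
$$

Then $K_n/m\to\kappa:=\sum_ay_a\le\tau$, because at most $n/L$ blocks have frequency above $L$. Let $\mathbf N_m^{(n)}$ be the spectrum of the new blocks, namely those containing none of the first $n$ observations. Put $\mathcal E(a,b)=(a+b)\log(a+b)-a\log a-b\log b$ and, for $x\in\mathcal S$,

$$
\mathcal I_\alpha^{\tau,\kappa}(x)=\mathcal I_\alpha(x)+\mathcal E(\tau,1)-\mathcal E(\kappa,|x|)-\mathcal E(\tau-\alpha\kappa,1-\|x\|). \tag{19}
$$

For finitely supported $t$ and $0<z<1$, let

$$
G(z,t)=\sum_le^{t_l}q_lz^l,\qquad A_a(z,t)=(1-z)^{a-\alpha}\sum_{r\ge0}e^{t_{a+r}}\frac{(a-\alpha)_{(r)}}{r!}z^r .
$$

Note that $A_a=1$ when $a$ lies beyond the support of $t$. On the set where $G(z,t)<1$, define

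$$
\Phi(z,t)=-(\tau-\alpha\kappa)\log(1-z)-\kappa\log(1-G(z,t))+\sum_ay_a\log A_a(z,t),
$$

and put

$$
\Lambda(t)=\inf_z\{\Phi(z,t)-\log z\}-\mathcal E(\tau,1).
$$

**Theorem 4.** *Let $\alpha\in(0,1)$. Consider the Ewens-Pitman model, or any exchangeable partition satisfying (12), and assume (18). Conditionally on $\Pi_n=\pi$:*

*(i) $m^{-1}\mathbf N_m^{(n)}$ satisfies the LDP with rate function $\mathcal I_\alpha^{\tau,\kappa}$;*

*(ii) $m^{-1}\mathbf M_{n+m}$ satisfies the LDP, with rate function $\mathcal I_\alpha^{\tau,0}$ if $\kappa=0$ and $\sup_t\{\langle t,x\rangle-\Lambda(t)\}$ if $\kappa>0$;*

*(iii) for each $l\ge1$, the rate function of $m^{-1}M_{l,n+m}$ equals $I_l^\alpha$ if and only if $\tau=0$.*

*Proof.* Apply (12) at sizes $n$ and $n+m$. Conditional probabilities of events determined by $\Pi_{n+m}$ then agree with those under $\mathbb P_{\alpha,0}$, up to a uniform factor $e^{o(m)}$. So we work under $\mathbb P_{\alpha,0}$.

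Let $\pi$ have $j$ blocks, with frequencies $n_1,\dots,n_j$, and take $r$ more observations. By (1), the probability that block $i$ receives $r_i$ of them for each $i$, and that the new blocks have spectrum $\mathbf c$, is

$$
\frac{r!}{(n)_{(r)}}\prod_{i=1}^j\frac{(n_i-\alpha)_{(r_i)}}{r_i!}\ (j)_{(k)}\prod_l\frac{q_l^{c_l}}{c_l!}, \tag{20}
$$

where $k=|\mathbf c|$ and $\sum r_i+\|\mathbf c\|=r$.

*First part.* Take $r=m$ and sum over the $r_i$. For every $\mathbf c$ with $\|\mathbf c\|\le m$,

$$
\mathbb P[\mathbf N_m^{(n)}=\mathbf c\mid\pi]=\frac{m!}{(n)_{(m)}}\cdot\frac{(n-j\alpha)_{(m-\|\mathbf c\|)}}{(m-\|\mathbf c\|)!}\cdot\frac{(j)_{(k)}}{k!}\cdot k!\prod_l\frac{q_l^{c_l}}{c_l!}.
$$

Stirling's formula gives $\log((\beta)_{(r)}/r!)=\mathcal E(\beta,r)+O(\log m)$, uniformly for $1-\alpha\le\beta\le Cm$ and $0\le r\le m$. The function $\mathcal E$ is homogeneous of degree one and uniformly continuous on bounded sets. With (10) we get, uniformly in $\mathbf c$,

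$$
m^{-1}\log\mathbb P[\mathbf N_m^{(n)}=\mathbf c\mid\pi]=-\mathcal I_\alpha^{\tau,\kappa}(\mathbf c/m)+o(1).
$$

There are $e^{O(\sqrt m)}$ possible values of $\mathbf c$, which gives the upper bound. For the lower bound take $c_l=\lfloor mx_l\rfloor$, so that $\mathbf c/m\to x$ and $\|\mathbf c\|/m\to\|x\|$. The function (19) is lower semicontinuous, because its last term is a continuous nondecreasing function of $\|x\|$. This proves (i).

If $\kappa=0$, then $\mathbf M_{n+m}$ and $\mathbf N_m^{(n)}$ differ by at most $j=o(m)$ in each coordinate. This proves (ii) in that case.

*Second part.* Let $\kappa>0$. Fix $t$ supported on $\{1,\dots,L\}$ and put

$$
f_m(r)=\frac{(n)_{(r)}}{r!}\,\mathbb E[e^{\langle t,\mathbf M_{n+r}\rangle}\mid\pi].
$$

By (20),

$$
F_m(z):=\sum_{r\ge0}f_m(r)z^r=(1-z)^{-(n-j\alpha)}\,(1-G(z,t))^{-j}\prod_{a\le L}A_a(z,t)^{M_{a,n}} .
$$

Hence $m^{-1}\log F_m(z)\to\Phi(z,t)$.

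As a function of $\log z$, the term $-\kappa\log(1-G)$ has positive second derivative. The rest of $\Phi$ is convex in $\log z$, being a limit of normalized logarithms of power series with nonnegative coefficients. The functions $\log A_a$ are bounded, and both $\kappa$ and $\tau-\alpha\kappa$ are positive. So $\Phi-\log z$ tends to $+\infty$ at both ends of its interval of definition, and it has a unique minimizer $z_0$. By the implicit function theorem, $z_0$ and $\Lambda$ are smooth functions of $(t_1,\dots,t_L)$.

We claim that $m^{-1}\log f_m(m)\to\Phi(z_0,t)-\log z_0$. The upper bound follows from $f_m(m)z_0^m\le F_m(z_0)$.

For the lower bound, consider the probability weights $f_m(r)z_0^r/F_m(z_0)$. Their logarithmic moment generating function, divided by $m$, converges near $s=0$ to $\Phi(z_0e^s,t)-\Phi(z_0,t)$. This limit has derivative $1$ at $s=0$. By Chernoff's bound, the weights concentrate on $r=m+o(m)$. So for large $m$ there is $r_m=m+o(m)$ with

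$$
f_m(r_m)z_0^{r_m}\ge F_m(z_0)/(2m).
$$

One observation changes $\langle t,\mathbf M\rangle$ by at most $2\max|t_l|$. Therefore $\log(f_m(r+1)/f_m(r))$ is bounded uniformly for $r\ge m/2$. So $\log f_m(m)=\log f_m(r_m)+o(m)$, and the claim follows.

Consequently $m^{-1}\log\mathbb E[e^{\langle t,\mathbf M_{n+m}\rangle}\mid\pi]\to\Lambda(t)$. The Gärtner-Ellis and Dawson-Gärtner theorems complete the proof of (ii).

*Third part.* If $\tau=0$, then $\kappa=0$ and $\mathcal I_\alpha^{0,0}=\mathcal I_\alpha$, so the rate function of $m^{-1}M_{l,n+m}$ is $I_l^\alpha$. If $\tau>0$ and $\kappa=0$, then (19) shows that its value at $v\in(0,1/l]$ is at least

$$
I_l^\alpha(v)+\mathcal E(\tau,1)-\mathcal E(\tau,1-lv)>I_l^\alpha(v).
$$

If $\kappa>0$, it vanishes at $\partial_{t_l}\Lambda(0)=\partial_{t_l}\Phi(z_0,0)>0$, whereas $I_l^\alpha$ vanishes only at $0$. ∎

Part (iii) proves the conjecture of [9, Section 3] and identifies the scale at which it holds. The initial sample changes the rate function when its size is proportional to $m$, and it has no effect when $n=o(m)$.

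## 5. Discussion

Theorem 1 reduces the large deviations of any exchangeable partition, at speed $n$, to those of its paintbox. For normalized random measures, Theorem 2 shows that a single parameter of the prior survives on this scale. We have not computed $J$ for other families, such as general Gibbs-type priors. Slower speeds, such as the speed $\log n$ of the Ewens model, are also outside our scope. We end with the statistical problem that motivated [9].

### 5.1 Discovery probabilities and large deviations

Let $D_n=\mathbb P[K_{n+1}>K_n\mid\Pi_n]$ be the probability that the next observation is of a new species. Given the initial sample, $D_{n+m}$ is random, and its posterior tail measures the prospect that further sampling remains productive. Let $K_m^{(n)}=|\mathbf N_m^{(n)}|$, and let $I^{\tau,\kappa}$ be the conditional rate function of $m^{-1}K_m^{(n)}$ obtained from Theorem 4(i).

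**Proposition 2.** *Under the assumptions of Theorem 4, the conditional laws of $D_{n+m}$ satisfy the LDP with rate function $v\mapsto I^{\tau,\kappa}((1+\tau)v/\alpha-\kappa)$. For $0<u<1$,*

$$
I^{\tau,\kappa}(u)=\mathcal E(\tau,1)-\mathcal E(\kappa,u)+\max_{0<z<1}\{\log z+(\tau-\alpha\kappa)\log(1-z)-u\log G(z)\}. \tag{21}
$$

*Proof.* We first show that $D_n-\alpha K_n/n\to0$ uniformly over all partitions. Let $\pi$ have $j$ blocks, and let $L_r$ count the observations among the next $r$ that fall outside these blocks. By exchangeability, $D_n=\mathbb E[L_n/n\mid\pi]$.

Under $\mathbb P_{\alpha,0}$, the sequence $(\alpha j+L_r)/(n+r)$ is the martingale of a Pólya urn, with increments at most $1/n$. Azuma's inequality gives

$$
\mathbb P_{\alpha,0}\big[|L_n/n-\alpha j/n|>\varepsilon\mid\pi\big]\le2e^{-n\varepsilon^2/8}.
$$

By (12), the same bound holds under $\mathbb P$ up to a uniform factor $e^{o(n)}$. This proves the uniform convergence. Applying it at size $n+m$ gives

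$$
D_{n+m}=\frac{\alpha(\kappa+K_m^{(n)}/m)}{1+\tau}+o(1)
$$

uniformly, and the LDP follows.

For (21), write $\beta=\tau-\alpha\kappa$. For $|x|=u$ and $0<z<1$,

$$
\mathcal I_\alpha(x)\ge\|x\|\log z-u\log G(z),\qquad -\mathcal E(\beta,r)\ge r\log z+\beta\log(1-z).
$$

The first inequality is the nonnegativity of relative entropy, with equality for $x_l=uq_lz^l/G(z)$. The second is an equality for $r=\beta z/(1-z)$. Taking $r=1-\|x\|$ in (19) gives "$\ge$" in (21).

The maximum in (21) is attained inside $(0,1)$, because $u<1$ and $G'(1-)=\infty$. At a maximizer, the vector $x_l=uq_lz^l/G(z)$ satisfies $1-\|x\|=\beta z/(1-z)$. So $x\in\mathcal S$ and both inequalities are equalities. ∎

For fixed $n$ and $0<v<\alpha$, Proposition 2 gives

$$
\lim_{m\to\infty}\frac1m\log\mathbb P[D_{n+m}\ge v\mid\Pi_n=\pi]=-I^\alpha(v/\alpha).
$$

In [9, Section 4.1] this tail is approximated by $\exp\{-mI_1^\alpha(v)\}$, because $D_{n+m}$ and $m^{-1}M_{1,n+m}$ have the same fluctuation limit. The two exponents are in fact different. Take the minimizer $x$ in the proof above, with $\tau=\kappa=0$ and $u=v/\alpha$. Then $x_1=vz/G(z)>v$, since $G(z)<z$. As $\mathcal I_\alpha$ is homogeneous of degree one,

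$$
I_1^\alpha(v)\le\mathcal I_\alpha(vx/x_1)=\frac{G(z)}z\,I^\alpha(v/\alpha)<I^\alpha(v/\alpha).
$$

So the approximation through singletons overstates the tail by a factor that grows exponentially in $m$.

### 5.2 Illustration

Let $\alpha=1/2$, which covers both the Ewens-Pitman model with this index and the normalized inverse Gaussian prior. Substituting $z=1-s^2$ in (21), with $\tau=\kappa=0$, gives

$$
I^{1/2}(u)=(1-u)\log(1-u)-(2-u)\log(1-u/2).
$$

For a fixed initial sample, the event $\{D_{n+m}\ge1/4\}$ therefore has exponent $I^{1/2}(1/2)\approx0.085$. The approximation through singletons gives $I_1^{1/2}(1/4)\approx0.046$, by Proposition 1 of [9].

Now let the initial sample have size $n=m$ and contain $o(m)$ species, so that $\tau=1$ and $\kappa=0$. For $u=1/2$, the maximum in (21) is attained at $s=(1+\sqrt{113})/14$. The exponent of $\{K_m^{(n)}\ge m/2\}$ is then $I^{1,0}(1/2)\approx0.732$, compared with $0.085$ for any initial sample of size $o(m)$.
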